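\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{assumption}[prop]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\top}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\rs}{\rightsquigarrow}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}

\title{Optimal eigenspace estimation under unknown heterogeneous noise}
\author{Claude}
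\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Heterogeneous noise biases the eigenvectors of a low-rank matrix, and the
remedies known to be exactly optimal take the noise profile as an input. We
determine how well the eigenspaces can be estimated when every entry has its
own unknown noise distribution. The signal is deterministic and delocalized,
has any fixed rank $r$, may be aligned with the noise profile, and has
eigenvalues of the order of the noise norm. The answer is a single $r\times r$
matrix $\cQ$, computed from a matrix Dyson equation whose coefficients are the
Fisher informations of the graph limit of the noise. A polynomial-time
algorithm, given only the data, finds a small subspace whose overlap with the
signal is at least $\cQ$ in the semidefinite order. No procedure can guarantee
more over the models with the same limit.

This gives the exact recovery threshold and the exact minimax risk for the
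signal matrix and its spectral projectors. As applications, we show that the
geometric bias of Liu, Wang and Wang can be removed at no cost in risk, that
not knowing a structured variance profile costs nothing, and what the exact
cost is for Gaussian noise with arbitrary unknown variances.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

Much of high-dimensional data analysis comes down to reading a few
eigenvectors off a noisy matrix. For Gaussian noise of constant variance, the
limits of this task are known exactly. Below a critical signal strength
nothing can be learned, and above it principal component analysis has the best
possible overlap with the signal. In count data, networks and pooled
measurements, however, the noise changes from entry to entry in a way that the
statistician does not know.

We consider the model
\[
 \widetilde A=A+E,
\]
with $A$ a deterministic symmetric $n\times n$ matrix of rank $r$ and $E$ a
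symmetric matrix of independent centered noise variables. Liu, Wang and Wang
\cite{LWW} showed that unequal variances rotate the empirical eigenvectors
inside the signal space. This \emph{geometric bias} is governed by
$U^\T\mathcal RU$, where $U$ holds the signal eigenvectors and $\mathcal R$
the row sums of the variances. They remove its leading part with an oracle
that knows the variances and the signal space, and they leave optimal
data-driven correction open.

Behind that problem lies a more basic one: what is the best that any estimator
can do in this model? Removing the bias is not enough, since an optimal method
must also give more weight to the more accurate entries. These weights cannot
be estimated one at a time, because there are as many unknown distributions as
observations.

Our first contribution identifies the part of the noise that can be exploited.
It is the limit of the array of noise distributions in the sense of dense
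graph limits, which always exists along subsequences. We construct one
polynomial-time estimator that adapts to every regular limit, and we compute
the overlap it achieves. The estimator is built from matrix-weighted Bethe
Hessians, whose diagonal cancels the geometric bias.

Our second contribution is a matching lower bound for all estimators. The two
bounds agree as matrices, so one subspace is optimal for all signal directions
at once.

\bigskip
\noindent\textbf{Roadmap.} The main theorems and their consequences are stated
below. Section~\ref{sec:app} gives applications, Section~\ref{sec:alg}
describes the estimator, and Section~\ref{sec:related} reviews earlier work.
Sections~\ref{sec:dyson}--\ref{sec:inputs-proof} prove the achievability
theorem, and Section~\ref{sec:lower} proves the lower bound. The corollaries
are proved in Appendix~\ref{app:coro}.

\bigskip
\noindent\textbf{Notation.} We write $\|\cdot\|$ for Euclidean and operator
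norms, $\|\cdot\|_F$ for the Frobenius norm, $\|\cdot\|_{2,\infty}$ for the
largest row norm, $\circ$ for the entrywise product and $\preceq$ for the
semidefinite order. A scalar added to a matrix is a multiple of the identity.
The index $i\in[n]$ is identified with the interval $((i-1)/n,i/n]$, so that
vectors become step functions and matrices become step kernels. A kernel $F$
acts on scalar or matrix functions by $F[u](s)=\int_0^1F(s,t)u(t)\,dt$, and
$\|F\|$ is its norm on $L^2[0,1]$. We write $u_n\rs u$ if the $u_n$ are
uniformly bounded and converge to $u$ in $L^2$. For functions with values in
symmetric matrices, $\langle u,v\rangle=\int\tr(uv)$. An array of $r\times r$
matrices indexed by $[n]$ is also viewed as a block-diagonal matrix. Constants
$c,C>0$ do not depend on $n$.

\subsection{The optimal overlap}

Fix nonzero numbers $\lambda_1\ge\dots\ge\lambda_r$, and put
$\Lambda=\diag(\lambda_j)$ and $J=\operatorname{sign}\Lambda$. We take
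\[
 A=n^{-1/2}XJX^\T,\qquad X=(x_1,\dots,x_n)^\T\in\R^{n\times r},\qquad
 X^\T X/n\to|\Lambda|.
\]
Every symmetric matrix with nonzero eigenvalues $(\lambda_j+o(1))\sqrt n$ has
this form. Set $\bar A=A/\sqrt n$ and $U=X(X^\T X)^{-1/2}$. Then
$\bar A=U\Lambda_nU^\T$ for symmetric matrices $\Lambda_n\to\Lambda$.

\begin{assumption}\label{ass:main}
The entries $E_{ij}$, $i\le j$, are independent and centered, with
\[
 \E E_{ij}^2\le\sigma_{\max}^2,\qquad \|E_{ij}\|_{\psi_2}\le\sqrt n/\log^3n .
\]
Here $\sigma_{\max}$ is a constant and $\|\cdot\|_{\psi_2}$ is the
sub-Gaussian norm. The signal satisfies $\sup_nn^{-1}\sum_i\|x_i\|^8<\infty$.
\end{assumption}

The assumption allows rescaled Bernoulli noise with expected degrees at least
$C\log^6n$. We distinguish two noise models. In model (C) nothing more is
assumed. In model (S) each $E_{ij}$ has a symmetric distribution, as is the
case for Gaussian noise with unknown variances.

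Put $h_1(y)=y^2$ and $\varphi_1(y)=y$. Fix functions
$h_2,h_3,\ldots\in C_c^\infty(\R)$ that are dense in $C_c(\R)$ in the supremum
norm. Fix odd functions $\varphi_2,\varphi_3,\ldots\in C_c^\infty(\R)$ that
are dense among all such functions in the $C^1$ norm. Let $\mathbb I=\{1\}$ in
model (C) and $\mathbb I=\{2,3,\dots\}$ in model (S).

\begin{definition}[Limit of a sequence of models]\label{def:limit}
Let $W(s,t)=W(t,s)$ be a measurable family of laws on $\R$, centered Gaussian
in model (C) and symmetric in model (S). Put $W_h(s,t)=\int h\,dW(s,t)$. Let
$\cG$ be the $\sigma$-field on $[0,1]$ generated by the eigenfunctions, with
nonzero eigenvalue, of the kernels $W_{h_l}$, $l\in\mathbb I$. Let $w$ be a
$\cG$-measurable function with values in positive semidefinite $r\times r$
matrices. A sequence of models has \emph{limit} $(W,w)$ if, after a relabeling
of the indices,
\begin{enumerate}
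\item[(a)] the step kernel $(\E h_l(E_{ij}))$ converges to $W_{h_l}$ in
operator norm for each $l\in\mathbb I$;
\item[(b)] $\int_Bx(s)x(s)^\T ds\to\int_Bw$ for each $B\in\cG$.
\end{enumerate}
The \emph{information kernel} is
\begin{equation}\label{eq:F}
 F=\sup_{l\in\mathbb I}\ (W_{\varphi_l'})^2/W_{\varphi_l^2},
\end{equation}
where terms with zero denominator are omitted. The limit is \emph{regular} if
$w$, $F$ and the sub-Gaussian norms of the laws $W(s,t)$ are bounded.
\end{definition}

In model (C), $F$ is the reciprocal of the locally averaged variance. In model
(S), $W$ is the local mixture of the noise laws and $F$ is its Fisher
information for location \cite[Theorem 4.2]{Huber}. The field $\cG$ records
which indices can be told apart by their noise. The function $w$ records how
the signal is aligned with them.

\begin{remark}[Existence of limits]
For bounded kernels, convergence in operator norm is the same as convergence
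in cut norm. By the compactness theorems for graphons \cite{Lovasz,ADW} and
weak compactness in $L^2$, every sequence satisfying
Assumption~\ref{ass:main} has a subsequence with a limit. Thus
Definition~\ref{def:limit} imposes no block, smoothness or low-rank structure.
If the $x_i$ are bounded, the limit is regular in model (C) when the variances
are bounded below. It is regular in model (S) when the entries have bounded
Fisher informations and sub-Gaussian norms. The proofs do not use this remark.
\end{remark}

Put $a=w^{1/2}$ and define an operator on symmetric matrix functions by
\[
 \cS[u]=aJ\,F[aua]\,Ja .
\]
Let $\Phi$ be the smallest positive definite solution of the matrix Dyson
equation
\begin{equation}\label{eq:MDE}
 \Phi^{-1}=I+\cS[I-\Phi].
\end{equation}
It is obtained by iteration from $0$; see Section~\ref{sec:dyson}. Set
\begin{equation}\label{eq:Q}
 p=I-\Phi,\qquad Q=\int_0^1apa,\qquad
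 \cQ=|\Lambda|^{-1/2}Q|\Lambda|^{-1/2}.
\end{equation}
For a continuous function $f$ with $f(0)=0$, define
\[
 \mathfrak R_f=\tr f(\Lambda)^2-\tr\big(f(\Lambda)\cQ f(\Lambda)\cQ\big).
\]
The targets $f(\bar A)$ include the signal itself and its spectral projectors.

\begin{theorem}[Adaptive estimation]\label{thm:upper}
From $\widetilde A$ alone, the algorithm of Section~\ref{sec:alg} computes in
polynomial time an orthogonal projector $\widehat P$ of rank $n^{o(1)}$. For
each $f$ as above it also computes a matrix $\widehat f$. For every sequence
of models that satisfies Assumption~\ref{ass:main} and has a regular limit, in
either noise model,
\[
 U^\T\widehat PU\succeq\cQ-o_{\Prob}(1)
 \qquad\text{and}\qquad
 \limsup_{n\to\infty}\E\|\widehat f-f(\bar A)\|_F^2\le\mathfrak R_f .
\]
\end{theorem}

\begin{theorem}[Optimality]\label{thm:lower}
Fix a noise model and a regular limit $(W,w)$. Let $\mathcal C$ be the class
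of sequences in this noise model that satisfy Assumption~\ref{ass:main} and
have this limit.
\begin{enumerate}
\item[\textup{(i)}] For any data-dependent orthogonal projectors $P_n$ of rank
$o(n)$, some sequence in $\mathcal C$ has
$U^\T P_nU\preceq\cQ+o_{\Prob}(1)$.
\item[\textup{(ii)}] For any estimators $T_n$, some sequence in $\mathcal C$
has $\liminf_n\E\|T_n-f(\bar A)\|_F^2\ge\mathfrak R_f$.
\end{enumerate}
This holds even if the procedures are given $W$, $w$, $\Lambda$ and the law of
every $E_{ij}$. If each $W(s,t)$ is a mixture of laws $N(0,\sigma^2)$ with
$\sigma\le\sigma_{\max}$, and the individual laws are not disclosed, then the
sequences can be chosen with exactly Gaussian noise.
\end{theorem}

Hence $\mathfrak R_f$ is the asymptotic minimax risk over each class
$\mathcal C$, and one estimator attains it over all classes simultaneously.
That estimator is not told the rank, the eigenvalues, the limit, the
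relabeling, or whether the noise is symmetric.

\subsection{Thresholds, top-$k$ eigenspaces and consequences}

\begin{coro}[Sharp threshold]\label{cor:threshold}
We have $\cQ\ne0$ if and only if $\|\cS\|>1$. Moreover,
\[
 \cQ\succeq\diag\big((1-\sigma_{\max}^2/\lambda_j^2)_+\big).
\]
\end{coro}

Now fix $k$ with $\lambda_k>0$. Let $P_k$ be the spectral projector of the $k$
largest eigenvalues of $A$, and let $\delta_k$ be the gap below them. We
assume that $P_k=U_kU_k^\T+o(1)$, where $U_k$ holds the first $k$ columns of
$U$. This is automatic if $\delta_k\asymp\sqrt n$, or if $X$ is taken from the
ordered eigendecomposition of $A$.

\begin{coro}[Top-$k$ eigenspace]\label{cor:topk}
In the setting of Theorem~\ref{thm:upper}, suppose that $\cQ\succ0$ and
$\delta_k\ge n^\gamma\|X\|_{2,\infty}^2$ for some fixed $\gamma>0$. A
polynomial-time estimator $\widehat P_k$, depending only on $\widetilde A$,
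$k$ and $r$, satisfies
\[
 \limsup_{n\to\infty}\E\|\widehat P_k-P_k\|_F^2
 \ \le\ k-\sum_{i,j\le k}\cQ_{ij}^2
 \ \le\ 2\sigma_{\max}^2\sum_{j\le k}\lambda_j^{-2}.
\]
When $\delta_k\asymp\sqrt n$, the middle expression is the minimax risk.
\end{coro}

The bound does not involve the gap. For comparison, the leading bias term of
\cite{LWW} is of order $\sqrt n/\delta_k$ here whenever the relevant
off-diagonal block of $U^\T\mathcal RU$ is of order $n$. It diverges
throughout the range $n^\gamma\le\delta_k\ll\sqrt n$. For delocalized signals,
the geometric bias therefore belongs to the empirical eigenvectors and not to
the estimation problem.

\begin{remark}[Scope]
The results are asymptotic, for fixed rank and eigenvalues of order $\sqrt n$,
and we give no rate of convergence. Optimality is minimax over $\mathcal C$.
An estimator can do better on particular members of $\mathcal C$, for example
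by exploiting a discrete signal. The algorithm runs in polynomial time, but
its search step is not meant for practical use.
\end{remark}

\section{Applications}\label{sec:app}

Call the signal \emph{unaligned} if $w\equiv|\Lambda|$. Then
$\cS[u]=\Lambda F[u]\Lambda$ and \eqref{eq:MDE} decouples. We get
$\cQ=\diag(\int p_j)$, where $p_j$ is the largest solution of
\[
 p_j=\frac{\lambda_j^2F[p_j]}{1+\lambda_j^2F[p_j]} .
\]
By Corollary~\ref{cor:threshold} in rank one, $p_j\ne0$ if and only if
$\lambda_j^2\|F\|>1$.

\subsection{Structured variance profiles}

Suppose that the noise is Gaussian and that, after an unknown relabeling, its
variance profile converges in $L^1$ to a kernel $\sigma^2(s,t)\ge c$. This
covers block profiles, continuous profiles and profiles of product form. Then
$F=\sigma^{-2}$. The instances constructed for Theorem~\ref{thm:lower} are of
the same kind, and that theorem allows the profile to be disclosed. So the
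minimax risk is the same whether or not the profile is known, for every rank
and every alignment. For unaligned signals the threshold is
$\lambda_j^2\|\sigma^{-2}\|=1$, the value found in \cite{GKKZ,MKK} for known
block profiles.

For example, let $\sigma^2(s,t)=\theta(s)\theta(t)$, as in degree-corrected
network models. The threshold is $\lambda_j^2\int\theta^{-2}=1$. Above it,
\[
 \cQ_{jj}=\int\frac{\kappa}{\theta+\kappa},
 \qquad\text{where $\kappa>0$ solves}\qquad
 \lambda_j^2\int\frac1{\theta(\theta+\kappa)}=1 .
\]
By model (C), the same overlap is achieved for sparse noise with this profile.

\subsection{Unstructured variances}

Let the noise be Gaussian, with each standard deviation equal to $\sigma_0<1$
or to $1$. The positions of the accurate entries are deterministic and
unknown. Suppose their indicator matrix converges in cut norm to a nonzero
kernel $\pi\le1/2$. In model (S),
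\[
 W=\pi N(0,\sigma_0^2)+(1-\pi)N(0,1).
\]
Wherever $\pi>0$, the kernel $F$ is strictly smaller than the average Fisher
information $\pi\sigma_0^{-2}+1-\pi$ of the entries. By the last statement of
Theorem~\ref{thm:lower}, it is $F$ that determines the minimax risk over
Gaussian noise with unknown variances.

Testing \eqref{eq:F} with $\varphi(y/\sigma_0)$ shows that
$\sigma_0^2F\to\pi$ as $\sigma_0\to0$. For unaligned signals the critical
value of $\lambda_j^2$ is therefore asymptotic to $\sigma_0^2/\|\pi\|$. In
model (C) the same variances give $F\le2$, so the critical value is at least
$1/2$. Symmetry of the noise can thus lower the threshold by an unbounded
factor, and the transform that exploits it is nonlinear although every entry
is Gaussian.

\begin{remark}[Rectangular matrices]
Since $w$ may be singular and $J$ indefinite, Theorem~\ref{thm:upper} applies
to rectangular matrices of comparable dimensions. Take the Hermitian dilation
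and fill its two diagonal blocks with independent Gaussian noise.
\end{remark}

\section{Geometric bias, reweighting, and the estimator}\label{sec:alg}

\subsection{Interpretation}

Consider an unaligned rank-one signal in Gaussian noise with known variances
$\sigma_{ij}^2$. The reweighted matrix
$S_{ij}=\widetilde A_{ij}/(\sigma_{ij}^2\sqrt n)$ again has heterogeneous
noise, and so has a geometric bias of its own. The Bethe Hessian
\[
 H=I+\lambda^2\diag\Big(\sum_jS_{ij}^2\Big)-\lambda S
\]
compensates for it with the empirical row variances of $S$. Equation
\eqref{eq:MDE} is the Dyson equation of the noise part of $H$. It always has
the constant solution $I$. Above the threshold that solution is unstable, and
the difference $p=I-\Phi$ is the overlap of a near-null vector of $H$ with the
signal.

In higher rank the matrices $w(s)$ need not be diagonal. This is the alignment
that makes $U^\T\mathcal RU$ non-diagonal. It couples the signal directions in
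\eqref{eq:MDE}, so we use a Bethe Hessian with $r\times r$ blocks.

\subsection{The algorithm}

Let $m=\lceil\sqrt{\log\log n}\,\rceil$, $\eta=1/\log n$ and
$\mathbb G=\{j/m:j\in\mathbb Z,\ |j|\le m^2\}$. Given $f$, fix polynomials
$f_m(y)=\sum_{j=1}^m\beta_{mj}y^j$ with $|\beta_{mj}|\le m$ that converge to
$f$ locally uniformly as $m\to\infty$.

\medskip\noindent\emph{Step 1 (splitting).} Independently assign each pair
$i<j$ to one of the folds $0,\dots,m$, each with probability $\eta$, and
otherwise to the main fold. Let $\Omega^0,\dots,\Omega^m$ and $\Omega$ be the
symmetric indicator matrices of the folds, with zero diagonal.

\medskip\noindent\emph{Step 2 (noise features).} For each $l\le m$, compute
the $m$ eigenvectors of $\Omega^0\circ(h_l(\widetilde A_{ij}))$ with the
largest eigenvalues in modulus, scaled to length $\sqrt n$. A partition of
$[n]$ is \emph{admissible} if it is generated by at most $m$ sets
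$\{i:z_i>c\}$. Here $c\in\mathbb G$, and $z$ is a linear combination of these
eigenvectors with coefficients in $\mathbb G$.

\medskip\noindent\emph{Step 3 (candidates).} A \emph{candidate} consists of
\begin{itemize}
\item an admissible partition, a dimension $r'\le m$, an $r'\times r'$
diagonal sign matrix $J'$, and a number $\eps\in\{1,1/2,\dots,1/m\}$;
\item symmetric matrices $\alpha_i,D_i\in\mathbb G^{r'\times r'}$ that depend
only on the cell of $i$;
\item numbers $c_{l,ij}=c_{l,ji}\in\mathbb G$, $l\le m$, that depend only on
$l$ and the cells of $i$ and $j$.
\end{itemize}
For each candidate put
\[
 \varphi_{ij}=\sum_{l\le m}c_{l,ij}\varphi_l,\qquad
 S_{ij}=n^{-1/2}\Omega_{ij}\varphi_{ij}(\widetilde A_{ij}),\qquad
 M_{ij}=\alpha_iJ'\alpha_j,
\]
and form the block matrix
\begin{equation}\label{eq:H}
 H_{ii}=I+\sum_jS_{ij}^2M_{ij}M_{ij}^\T,\qquad
 H_{ij}=-S_{ij}M_{ij}\quad(i\ne j).
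\end{equation}
Compute the $m$ lowest eigenvectors of $D(H+\eps)D$. Reshape each as an
$n\times r'$ matrix, and restrict each column to each cell of the partition.

\medskip\noindent\emph{Step 4 (pooling).} Let $\widehat P$ project onto the
span of all vectors produced in Step 3.

\medskip\noindent\emph{Step 5 (compression).} With
$A^{(l)}=\eta^{-1}n^{-1/2}\,\Omega^l\circ\widetilde A$, output
\[
 \widehat f=\sum_{j=1}^m\beta_{mj}\,\widehat PA^{(1)}\cdots A^{(j)}\widehat P .
\]

There are $\exp(e^{O(m)})=n^{o(1)}$ candidates. Hence $\widehat P$ has rank
$n^{o(1)}$, and the cost is that of $n^{o(1)}$ eigendecompositions of size at
most $mn$. No candidate has to be selected: a poor one only adds a few
directions, which are harmless in Step 5.

\section{Related literature}\label{sec:related}

\paragraph{Optimal estimation with known noise.}
For identically distributed noise, the Bayes risk and the role of the Fisher
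information were established in \cite{LKZ,LM,PWBM}. Information-theoretic
formulas for inhomogeneous noise appear in \cite{BR,GKKZ}, and general
finite-rank Gaussian models are treated in \cite{CMX}. For known block
profiles, \cite{PKK} derives message passing and a spectral method, and
\cite{MKK} proves that this method reaches the optimal threshold in rank one.
It is essentially the scalar matrix $H$ of Section~\ref{sec:alg}, and
\eqref{eq:MDE} is a matrix form of the Gaussian-prior state evolution in these
works. Related results concern separable covariances \cite{ZM}, lower bounds
for general known profiles \cite{DK}, and matrix-valued spectral methods for
several views \cite{YSL}. In these results the noise model is given.

\paragraph{Unknown noise.}
The closest precedent for Theorem~\ref{thm:upper} is the work of Montanari,
Ruan and Yan \cite{MRY}, who adapt to one unknown law shared by all entries.
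For a scalar location parameter with many nuisance parameters, the relevance
of the Fisher information of a mixture goes back to Bickel and Klaassen
\cite{BK}. Methods for unknown heterogeneous noise include diagonal imputation
\cite{ZCW}, asymmetry and random splitting \cite{CCF,CWC,BCLQ},
non-backtracking operators \cite{SM}, and noise equalization \cite{Landa}.
Step 5 uses the idea of \cite{CCF,BCLQ} that independent factors cause no
bias. To our knowledge, the exact threshold and risk were not known for
arbitrary unknown heterogeneous noise.

\paragraph{Tools.}
The Bethe Hessian was introduced for clustering in \cite{SKZ}. We bound its
noise part using \cite{BBvH,BvH,Lehner}. The lower bound follows the cavity
method with vanishing side information, as in \cite{LM}. We combine it with
local asymptotic normality, so that the noise densities need only have finite
Fisher information.

\section{Deterministic estimates for the Dyson equation}\label{sec:dyson}

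In this section $F\ge0$ is any bounded symmetric kernel. The operator $\cS$ is
self-adjoint and Hilbert--Schmidt, maps $L^2$ to $L^\infty$, and preserves the
semidefinite order. For bounded $N\succeq0$, consider
\begin{equation}\label{eq:MDEN}
 g^{-1}=I+N+\cS[I-g],
\end{equation}
where $g$ always denotes a function with $c\preceq g\preceq C$. The iteration
$g_0=0$, $g_{k+1}=(I+N+\cS[I-g_k])^{-1}$ is increasing and stays below $I$. It
converges to a solution $\Phi_N$, and $\Phi=\Phi_0$. Define
\[
 \cL_ge=g^{1/2}\cS[g^{1/2}eg^{1/2}]g^{1/2}.
\]
This operator preserves the order, so
$|\langle e,\cL_ge\rangle|\le\langle|e|,\cL_g|e|\rangle$. Hence $\|\cL_g\|$ is
an eigenvalue with a bounded positive semidefinite eigenfunction.

\begin{lemma}\label{lem:dyson}
\textup{(i)} If $g^{-1}\preceq I+N+\cS[I-g]$, then $\Phi_N\preceq g$.

\textup{(ii)} A solution $g$ of \eqref{eq:MDEN} equals $\Phi_N$ if and only if
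$\|\cL_g\|\le1$.

\textup{(iii)} $\Phi_{\eps w}\uparrow\Phi$ as $\eps\downarrow0$. If
$0\le F_k\uparrow F$, the corresponding solutions $\Phi^{(k)}$ of
\eqref{eq:MDE} converge to $\Phi$ in $L^2$.
\end{lemma}

\begin{proof}
(i) By induction, $g_k\preceq g$ for every $k$.

(ii) Let $g$ be a solution and $e=g^{-1/2}(g-\Phi_N)g^{-1/2}$. By (i),
$0\preceq e\prec I$. Subtracting the two equations gives
$\cL_ge=(I-e)^{-1}-I$, so $\langle e,\cL_ge\rangle=\int\tr e^2(I-e)^{-1}$. If
$\|\cL_g\|\le1$, this forces $e=0$.

Conversely, let $g=\Phi_N$ and suppose $\cL_ge=\rho e$ with $\rho>1$ and
$0\ne e\succeq0$ bounded. For small $t>0$ we have
$(I-te)^{-1}\preceq I+t\rho e$. This says that $g^{1/2}(I-te)g^{1/2}$
satisfies the hypothesis of (i). It therefore dominates $g$, which is
impossible.

(iii) By (i), $\Phi_N$ decreases in $N$. So $\Phi_{\eps w}$ increases to a
solution of \eqref{eq:MDE} below $\Phi$, which must be $\Phi$. For the second
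claim, the operators $\cS_k$ converge to the compact operator $\cS$ in norm.
Any subsequence thus has a further subsequence along which
$\cS_k[I-\Phi^{(k)}]$, and hence $\Phi^{(k)}$, converges in $L^2$. The limit
$g$ solves \eqref{eq:MDE}. The associated operators $\cL$ have norm at most
one by (ii) and converge to $\cL_g$ in Hilbert--Schmidt norm. By (ii) again,
$g=\Phi$.
\end{proof}

\section{Proof strategy and technical inputs}\label{sec:inputs}

We state four inputs, which are proved in Section~\ref{sec:inputs-proof}.

\subsection{The held-out folds}

\begin{prop}[Learning the noise types]\label{prop:learn}
Fix finitely many bounded $\cG$-measurable functions and bounded symmetric
$\cG\otimes\cG$-measurable kernels. There are an admissible partition and
cellwise constant $\mathbb G$-valued arrays, determined by fold $0$ and the
model, that converge to them in $L^2$ in probability. Each value of an array
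is within $1/m$ of an average of the function it approximates, the same
average being used for all the functions.
\end{prop}

\begin{prop}[Compression]\label{prop:compress}
Uniformly in $j\le m$,
\[
 \E\big\|\widehat P(A^{(1)}\cdots A^{(j)}-\bar A^j)\widehat P\big\|_F^2
 \le n^{-1+o(1)}\|X\|_{2,\infty}^4\le n^{-1/2+o(1)} .
\]
\end{prop}

\subsection{The noise part of the Bethe Hessian}\label{subsec:K}

Let $Z^0$ be a symmetric matrix with zero diagonal and independent centered
entries bounded by $C\log^{-5/2}n$. Let their variances be $V_{ij}/n$, where
$V$ is bounded and converges to $F$ in operator norm as a step kernel. Let
$\alpha\rs a$ be a deterministic array of symmetric matrices. Define
\[
 Z=\alpha(Z^0\otimes J)\alpha,\qquad
 \cS_n[u]=\alpha J\,V[\alpha u\alpha]\,J\alpha,\qquad
 K=I+\cS_n[I]-Z .
\]
Then $\E[ZuZ]=\cS_n[u]$ for block-diagonal $u$, and $\cS_n\to\cS$ in norm.

\begin{prop}[Lower bound on the spectrum]\label{prop:floor}
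Let $\Delta_n\rs p^2/4$ with $\Delta_n\preceq1/3$, and fix $\eps\in(0,1]$.
With probability at least $1-n^{-10}$ for large $n$,
\[
 \|Z^0\|\le C,\qquad K\succeq\Delta_n-o(1),\qquad K+\eps\alpha^2\succeq c\eps .
\]
\end{prop}

\begin{prop}[Isotropic law]\label{prop:iso}
Let $N_n\rs N$ with $N_n\succeq\eps\alpha^2$. Put $G=(K+N_n)^{-1}$ on the
event of Proposition~\ref{prop:floor} and $G=0$ elsewhere. There are
deterministic block-diagonal matrices $g_n\rs\Phi_N$ such that
\[
 \sup_{\|u\|=\|v\|=1}\E\,|u^\T(G-g_n)v|^2\to0 .
\]
\end{prop}

\subsection{Proof roadmap}

Proposition~\ref{prop:learn} supplies a candidate with nearly optimal
transforms and weights. We apply the resolvent of $K$ to a linear function of
the signal. By the isotropic law, the resulting vector $y$ has the optimal
overlap and is nearly annihilated by $H$. The matrix $K$ may have no spectral
gap, but it is bounded below by $p^2/4$, and $y$ has little mass where $p$ issmall. The preconditioner $D$ turns this weighted bound into a true gap, so
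$y$ can be read off from a bounded number of eigenvectors.

\section{Proof of the adaptive bound: Theorem~\ref{thm:upper}}\label{sec:upper}

In model (C) we have $\max|E_{ij}|\le C\sqrt n\log^{-5/2}n$ with probability
$1-O(n^{-10})$. Truncation at this level changes the first two moments by
$O(n^{-10})$. In statements that hold in probability we may therefore assume
this bound. Note also that $|A_{ij}|\le Cn^{-1/4}$.

\medskip\noindent\textbf{Step 1. Choice of a candidate.}
The kernels $W_{h_l}$, $l\in\mathbb I$, are $\cG\otimes\cG$-measurable by
their spectral expansions. In model (S), this property and the convergence in
Definition~\ref{def:limit}(a) extend by density to all $h\in C_c(\R)$.

Let $F_k$ be the maximum in \eqref{eq:F} over those $l\le k$ with
$W_{\varphi_l^2}\ge1/k$, or $0$ if there are none. For the first maximizing
index put $c_l=W_{\varphi_l'}/W_{\varphi_l^2}$, and put $c_l=0$ for all other
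indices. These kernels are bounded, and
$\varphi_{st}=\sum_lc_l(s,t)\varphi_l$ satisfies
\begin{equation}\label{eq:balance}
 \int\varphi_{st}'\,dW(s,t)=\int\varphi_{st}^2\,dW(s,t)=F_k(s,t).
\end{equation}
Since $F_k\uparrow F$, Lemma~\ref{lem:dyson}(iii) shows that it suffices to
prove the overlap bound with $F_k$ in place of $F$. We fix $k$ and, in Steps
1--5, write $F$ for $F_k$.

Fix $\eps$ with $1/\eps\in\mathbb N$. Proposition~\ref{prop:learn} gives a
candidate with $r'=r$, $J'=J$ and this $\eps$, together with a further
cellwise constant array $T$, such that
\[
 (c_{l,ij})\rs c_l\ \ (l\le k),\qquad \alpha\rs a,\qquad
 D\rs(p^2/4+\eps)^{-1/2},\qquad T\rs(p^2/4+\sqrt\eps)^{-1/2}.
\]
We take $c_{l,ij}=0$ for $l>k$ and for $l\notin\mathbb I$. By the last
sentence of that proposition,
\[
 (1/4+\eps)^{-1/2}-o(1)\preceq D\preceq\eps^{-1/2}+o(1),\qquad
 \|T\|\le\eps^{-1/4}+o(1).
\]
Also $\Omega\rs1$. We condition on the assignment to folds and on the entries
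in fold $0$. By passing to subsequences, we may treat all these convergences
as deterministic.

\medskip\noindent\textbf{Step 2. Decomposition of $H$.}
We have $\E\varphi_{ij}(E_{ij})=0$, by centering in model (C) and by symmetry
in model (S). Put $d_{ij}=\Omega_{ij}\E\varphi_{ij}'(E_{ij})$ and
$V_{ij}=n\operatorname{Var}S_{ij}$. Taylor expansion gives
\[
 \sqrt n\,\E S_{ij}=d_{ij}A_{ij}+O(A_{ij}^2),\qquad
 V_{ij}=\Omega_{ij}\E\varphi_{ij}(E_{ij})^2+O(n^{-1/4}).
\]
Convergence of bounded kernels in operator norm is preserved under entrywise
multiplication by kernels $b_n\rs b$. Indeed, $b$ can be approximated in $L^2$
by a finite combination of indicators of rectangles. By \eqref{eq:balance},
both $d$ and $V$ therefore converge to $F$ in operator norm. So $Z^0=S-\E S$
is as in Section~\ref{subsec:K}.

We have $\sum_{i,j}A_{ij}^4\le C$ and $\max_i\sum_j(\E S_{ij})^2=o(1)$.
Bernstein's inequality gives $\max_i\|H_{ii}-I-\cS_n[I]_i\|=o_{\Prob}(1)$.
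Hence, in operator norm,
\begin{equation}\label{eq:decomp}
 H=K-B+o_{\Prob}(1),\qquad
 B_{ij}=n^{-1}d_{ij}(x_i^\T Jx_j)M_{ij},\qquad \|B\|_F\le C .
\end{equation}

\medskip\noindent\textbf{Step 3. An approximate null vector.}
Put
\[
 \phi=\Phi_{\eps w},\qquad p_\eps=I-\phi,\qquad
 \Xi=\eps+JF[ap_\eps a]J,\qquad \Gamma=a\Xi a .
\]
These functions are $\cG$-measurable. Equation \eqref{eq:MDEN} reads
\begin{equation}\label{eq:Gamma}
 \Gamma=\eps w+\cS[p_\eps]=\phi^{-1}-I,\qquad\text{so}\qquad
 \phi\Gamma=p_\eps,\quad \phi^{-1}p_\eps\phi^{-1}=\Gamma+\Gamma^2 .
\end{equation}
Let $\Xi_i$ be the average of $\Xi$ over the $i$th interval. With $G$ and
$g_n$ from Proposition~\ref{prop:iso} for $N_n=\eps\alpha^2$, define
\[
 v_i=\alpha_i\Xi_ix_i\in\R^r,\qquad y=Gv\in\R^{nr}.
\]

The step functions $xx^\T$ are bounded in $L^2$. So
Definition~\ref{def:limit}(b) allows us to replace $xx^\T$ by $w$ in integrals
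against any $u_n\rs u$ with $u$ measurable for $\cG$. In this weak sense,
\begin{equation}\label{eq:weak}
 vv^\T\to a\Xi w\Xi a=\Gamma^2,\qquad
 (g_nv)x^\T\to\phi a\Xi w=p_\eps a .
\end{equation}
Applying Proposition~\ref{prop:iso} to each row of $B$ gives
$\E\|B(y-g_nv)\|^2=o(1)\|B\|_F^2\|v\|^2=o(n)$. Moreover,
\[
 (Bg_nv)_i=\alpha_iJ\Big(\frac1n\sum_jd_{ij}\alpha_j(g_nv)_jx_j^\T\Big)Jx_i .
\]
As a function of $i$, the bracket is uniformly bounded. It converges in $L^2$
to $F[ap_\eps a]$: first replace $d$ by $F$, and then apply \eqref{eq:weak}
with the test function $F(s,\cdot)$. Hence
$By=v-\eps\alpha x+o_{\Prob}(\sqrt n)$. Since $(K+\eps\alpha^2)y=v$, we obtain
from \eqref{eq:decomp} that
\begin{equation}\label{eq:null}
 (H+\eps)y=\eps(\alpha x-\alpha^2y+y)+o_{\Prob}(\sqrt n).
\end{equation}

\medskip\noindent\textbf{Step 4. Second moments of $y$.}
We claim that for $0\preceq N_n'\rs N'$ with $N'$ measurable for $\cG$,
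\begin{equation}\label{eq:second}
 y^\T N_n'y/n\le\langle N',p_\eps\rangle+o_{\Prob}(1).
\end{equation}
For $t\in(0,1]$ let $G_t$ be the resolvent with shift $\eps\alpha^2+tN_n'$,
and let $\delta=\phi-\Phi_{\eps w+tN'}\succeq0$. The resolvent identity,
Proposition~\ref{prop:iso} and \eqref{eq:weak} give
\[
 \frac{y^\T N_n'y}n=\frac{v^\T(G-G_t)v}{tn}+O(t)
 =\frac{\langle\Gamma^2,\delta\rangle}t+O(t)+o_{\Prob}(1),
\]
where the implied constant may depend on $\eps$. By \eqref{eq:MDEN},
\[
 tN'+\cS[\delta]=(\phi-\delta)^{-1}-\phi^{-1}\succeq\phi^{-1}\delta\phi^{-1}.
\]
Pair this with $p_\eps\succeq0$ and use \eqref{eq:Gamma}:
\[
 t\langle N',p_\eps\rangle
 \ge\langle\delta,\phi^{-1}p_\eps\phi^{-1}-\cS[p_\eps]\rangle
 =\langle\delta,\Gamma^2+\eps w\rangle\ge\langle\delta,\Gamma^2\rangle .
\]
Letting $t\to0$ proves \eqref{eq:second}. In particular,
$\|y\|^2/n\le r+o_{\Prob}(1)$.

Let $Y\in\R^{n\times r}$ have rows $(\alpha_iy_i)^\T$, and put
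$Q_\eps=\int ap_\eps a\succeq Q$. Then
\begin{equation}\label{eq:Y}
 Y^\T X/n=Q_\eps+o_{\Prob}(1),\qquad Y^\T Y/n\preceq Q_\eps+o_{\Prob}(1).
\end{equation}
The first relation follows from Proposition~\ref{prop:iso} and
\eqref{eq:weak}. The second follows from \eqref{eq:second} with
$N_n'=\alpha bb^\T\alpha$, for $b$ in a fine net of the unit sphere of $\R^r$.

\medskip\noindent\textbf{Step 5. The algorithm finds $Y$.}
Proposition~\ref{prop:floor} with $\Delta_n=D^{-2}-\eps$ gives
$D(K+\eps)D\succeq I-o(1)$. By \eqref{eq:decomp}, with probability tending to
one, $D(H+\eps)D$ has at most $9\|DBD\|_F^2\le m$ eigenvalues below $1/2$. The
corresponding eigenvectors are thus among those computed by the algorithm. Let
$z$ be the projection of $D^{-1}y$ onto their span. By \eqref{eq:null},
\[
 \|D^{-1}y-z\|\le2\|D(H+\eps)y\|\le(C\sqrt\eps+o_{\Prob}(1))\sqrt n,
\]
with $C$ independent of $\eps$. Apply \eqref{eq:second} with
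$N_n'=(I-TD^{-1})^\T(I-TD^{-1})$. This gives
\[
 \frac{\|y-Tz\|}{\sqrt n}
 \le\frac{\|(I-TD^{-1})y\|+\|T\|\,\|D^{-1}y-z\|}{\sqrt n}
 \le\omega_\eps+o_{\Prob}(1),
\]
where
\[
 \omega_\eps=\Big\langle\Big(I-\sqrt{\tfrac{p^2/4+\eps}{p^2/4+\sqrt\eps}}\Big)^2,
 \,p_\eps\Big\rangle^{1/2}+C\eps^{1/4}.
\]
As $\eps\to0$, the first factor in the pairing converges boundedly to the
projector onto $\ker p$, while $p_\eps\to p$. Hence $\omega_\eps\to0$.

Let $Y'$ have rows $(\alpha_iT_iz_i)^\T$. Since $\alpha T$ is cellwise
constant, $\widehat PY'=Y'$. Expanding
$(\widehat PX-Y')^\T(\widehat PX-Y')\succeq0$ and using \eqref{eq:Y} yields
\[
 X^\T\widehat PX/n\succeq(X^\T Y'+Y'^\T X-Y'^\T Y')/n
 \succeq Q-C\omega_\eps-o_{\Prob}(1).
\]
The projector $\widehat P$ depends neither on $\eps$ nor on $k$. Letting
$\eps\to0$ and then $k\to\infty$ proves the overlap bound.

\medskip\noindent\textbf{Step 6. The risk.}
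By Proposition~\ref{prop:compress},
$\E\|\widehat f-\widehat Pf(\bar A)\widehat P\|_F^2\to0$. Also
\[
 \|f(\bar A)-\widehat Pf(\bar A)\widehat P\|_F^2
 =\tr f(\Lambda)^2-\tr\big(f(\Lambda)U^\T\widehat PU\big)^2+o(1).
\]
For symmetric $L$ and $Q_1\succeq Q_2\succeq0$,
\begin{equation}\label{eq:mono}
 \tr(LQ_1)^2-\tr(LQ_2)^2=\tr\big(L(Q_1-Q_2)L(Q_1+Q_2)\big)\ge0 .
\end{equation}
The risk bound now follows from the overlap bound and bounded convergence.
\qed

\section{Proofs of the technical inputs}\label{sec:inputs-proof}

\subsection{Proof of Proposition~\ref{prop:learn}}

Fix $l\in\mathbb I$. After the truncation in Section~\ref{sec:upper}, the
independent entries $\eta^{-1}\Omega^0_{ij}h_l(\widetilde A_{ij})$ and their
variances are bounded by $Cn/\log^4n$. Their means are
$\E h_l(E_{ij})+O(n^{-1/4})$. By the matrix Bernstein inequality, this matrix
is within $o_{\Prob}(n)$ of $(\E h_l(E_{ij}))$. As a step kernel it therefore
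converges to $W_{h_l}$ in operator norm.

Let $e$ be a unit eigenfunction of the compact operator $W_{h_l}$ with
eigenvalue $\rho\ne0$. Only boundedly many empirical eigenvalues exceed
$|\rho|/2$ in modulus, and the projection of $e$ onto their eigenvectors
converges to $e$. Round its coefficients to $\mathbb G$. If $c$ is not an atom
of the law of $e$, it follows that $\{e>c\}$ is approximated in measure by
sets allowed in Step 2 of the algorithm.

Countably many such sets $\{e>c\}$ generate $\cG$ up to null sets. Let $\cG_k$
be generated by the first $k$ of them. By martingale convergence, the
conditional expectations of the given functions and kernels on $\cG_k$ and
$\cG_k\otimes\cG_k$ converge in $L^2$. Transfer their values to the
corresponding empirical cells, use global averages on null cells, and round to
$\mathbb G$. Let $k$ tend to infinity slowly enough with $n$. \qed

\subsection{Proof of Proposition~\ref{prop:compress}}

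Condition on the assignment to folds and on the entries outside folds
$1,\dots,m$. Then $\widehat P$ is fixed and the $A^{(l)}$ are independent.
Write
\[
 A^{(l)}=\bar A+R_l+Z_l,\qquad
 R_l=(\eta^{-1}\Omega^l-\mathbf 1\mathbf 1^\T)\circ\bar A,\qquad
 Z_l=\eta^{-1}n^{-1/2}\,\Omega^l\circ E .
\]
For fixed unit vectors $u,v$ we have $\E|u^\T Z_lv|^2\le C/(\eta^2n)$ and
$\E\|A^{(l)}v\|^2\le C/\eta^2$. The identity
\[
 A^{(1)}\cdots A^{(j)}-\bar A^j
 =\sum_{l=1}^j\bar A^{l-1}(R_l+Z_l)A^{(l+1)}\cdots A^{(j)}
\]
shows that each matrix element of the left side, in a basis of the range of
$\widehat P$, has conditional second moment at most
$(C/\eta)^{2m}(n^{-1}+\sum_l\|R_l\|^2)$. Here $(C/\eta)^{2m}=n^{o(1)}$. Since
$\bar A$ is a signed sum of the $r$ outer products of the columns of
$X/\sqrt n$,
\[
 \E\|R_l\|^2\le Cn^{-2}\|X\|_{2,\infty}^4\,
 \E\|\eta^{-1}\Omega^l-\mathbf 1\mathbf 1^\T\|^2
 \le C\eta^{-2}n^{-1}\|X\|_{2,\infty}^4 .
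\]
Sum over the $n^{o(1)}$ matrix elements and use
$\|X\|_{2,\infty}\le Cn^{1/8}$. \qed

\subsection{Proof of Proposition~\ref{prop:floor}}

We use the following form of the sharp matrix concentration inequality
\cite{BBvH,BvH}, combined with Lehner's formula \cite{Lehner}. Let $Y_0$ be a
deterministic symmetric $d\times d$ matrix. Let $Y$ be a sum of independent
centered symmetric matrices of norm at most $R$. Put $\sigma^2=\|\E Y^2\|$,
and let $v^2$ be the norm of the covariance matrix of the entries of $Y$.
Then, for $\chi\succ0$ and $t>0$, with probability at least $1-2de^{-t}$,
\begin{multline*}
 \lambda_{\max}(Y_0+Y)\le\lambda_{\max}\big(Y_0+\chi^{-1}+\E[Y\chi Y]\big)\\
 +C\big(\sqrt{v\sigma}\log^{3/4}d+v\sqrt t+R^{1/3}\sigma^{2/3}t^{2/3}+Rt\big).
\end{multline*}
For $Y=Z$ or $Y=\pm Z^0$ we have $\sigma\le C$, $v\le Cn^{-1/2}$ and
$R\le C\log^{-5/2}n$. With $t=20\log n$ the error term is $o(1)$. Taking
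$Y_0=0$ and $\chi=I$ gives $\|Z^0\|\le C_0$ for some $C_0\ge1$.

For the second claim it suffices to find a block-diagonal $\chi\succ0$ with
\begin{equation}\label{eq:slack}
 I+\cS_n[I-\chi]-\chi^{-1}-\Delta_n\succeq-o(1).
\end{equation}
First take $\chi_i=I-p_i/2$, where $p_i$ is the average of $p$ over the $i$th
interval. Since $\cS[p]=p(I-p)^{-1}$, the left side of \eqref{eq:slack}
converges in $L^2$ to
\[
 \frac{p^2}{2(I-p)(2I-p)}-\frac{p^2}4\succeq0 .
\]
So \eqref{eq:slack} holds outside a set of $o(n)$ indices. On that set,
redefine $\chi_i=2I$. This changes $\cS_n[I-\chi]$ by $o(1)$ uniformly. At the
exceptional indices the left side of \eqref{eq:slack} is now at least
$1-\frac12-\frac13-o(1)$. Thus \eqref{eq:slack} holds everywhere.

Taking $\Delta_{n,i}=p_i^2/4$ shows that $K\succeq-o(1)$. Also
$K\succeq I-C_0\alpha^2$. Combining these two bounds with weights $1-\eps/C_0$
and $\eps/C_0$ gives $K+\eps\alpha^2\succeq\eps/C_0-o(1)$. \qed

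\subsection{Proof of Proposition~\ref{prop:iso}}

Constants may depend on $\eps$. On the good event, $c\preceq K+N_n\preceq C$.
The complement has probability at most $n^{-10}$ and contributes $o(1)$ to all
estimates below.

\emph{Concentration.} For a unit vector $u$, on the good event,
\[
 u^\T Gu=\max_{\|z\|\le1/c}\big(2u^\T z-z^\T(K+N_n)z\big).
\]
The right side is a convex $C$-Lipschitz function of independent variables of
size $o(1)$. By the convex Poincar\'e inequality \cite[Theorem 3.17]{BLM}, its
variance is $o(1)$. By polarization, $\operatorname{Var}(u^\T Gv)=o(1)$
uniformly over unit vectors. Put $g_{n,i}=\E G_{ii}$. Then
$\E\|G_{ii}-g_{n,i}\|^2=o(1)$ uniformly in $i$.

\emph{The mean.} Let $Z_i$ be the $i$th block row of $Z$. Let $G^{(i)}$ be the
inverse, padded with zeros, of the minor of $K+N_n$ without block $i$. Set
$G^{(i)}=0$ unless this minor is $\succeq c$. It is independent of $Z_i$. On
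the good event, the Schur complement formula gives
\[
 (Gv)_i=G_{ii}(v_i+Z_iG^{(i)}v),\qquad
 G_{ii}^{-1}=I+N_{n,i}+\cS_n[I]_i-Z_iG^{(i)}Z_i^\T .
\]
For unit $v$, the vector $Z_iG^{(i)}v$ is centered and has second moment
$O(1/n)$. By Cauchy--Schwarz, $\|\E(Gv)_i-g_{n,i}v_i\|=o(n^{-1/2})$. Hence
$\|\E G-g_n\|=o(1)$, which proves the isotropic estimate.

\emph{The equation.} Given $G^{(i)}$, the entries of $Z_iG^{(i)}Z_i^\T$ have
variance at most $C(n^{-1}+\sum_j\E|Z^0_{ij}|^4)=o(1)$. Their conditional mean
is $n^{-1}\sum_jV_{ij}M_{ij}G^{(i)}_{jj}M_{ij}^\T$, where
$M_{ij}=\alpha_iJ\alpha_j$. The matrix $G-G^{(i)}$ has rank at most $r$ and
bounded norm. Therefore, uniformly in $i$,
\[
 g_{n,i}^{-1}=I+N_{n,i}+\cS_n[I-g_n]_i+o(1).
\]
Since $\cS_n$ converges to the compact operator $\cS$, every subsequence has a
further subsequence along which $g_n\rs g$, a solution of \eqref{eq:MDEN}.

\emph{The branch.} Repeat the argument with $N_n+t$ for a small fixed $t>0$.
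This gives a resolvent $G_t$ and, along a further subsequence, a limit $g_t$.
Since $G-G_t=tGG_t$, the difference $\delta=g-g_t$ satisfies
$ct\preceq\delta\preceq Ct$. Subtracting the two equations gives
\[
 t+\cS[\delta]=g_t^{-1}-g^{-1}=g^{-1}\delta g^{-1}+O(t^2).
\]
For small $t$, the uniformly positive function $e=g^{-1/2}\delta g^{-1/2}$
thus satisfies $\cL_ge\preceq e$. Pairing with the positive semidefinite top
eigenfunction shows that $\|\cL_g\|\le1$. By Lemma~\ref{lem:dyson}(ii),
$g=\Phi_N$. \qed

\section{Proof of the lower bound: Theorem~\ref{thm:lower}}\label{sec:lower}

\subsection{A random instance with side information}

Let $\xi_1,\xi_2,\dots$ be independent and uniform on $[0,1]$. Given these,
draw independently
\[
 x_i\sim N(0,w(\xi_i)),\qquad E_{ij}\sim W(\xi_i,\xi_j)\ \ (i<j),\qquad
 E_{ii}\sim N(0,\sigma_{\max}^2).
\]
Put $\widetilde A_{ij}=n^{-1/2}x_i^\T Jx_j+E_{ij}$ for all $i,j\ge1$. Write
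$a_i=a(\xi_i)$ and $F_{ij}=F(\xi_i,\xi_j)$. In both noise models, $F_{ij}$ is
the Fisher information of $W(\xi_i,\xi_j)$.

Let $1\le d_n=o(n)$ bound the rank in part (i), and take $d_n=1$ in part (ii).
Put $\tau_0=\sqrt{d_n/n}$. For $\nu\ge n$ and $\tau\ge0$, let $\cF_\nu$ be
generated by all the $\xi_i$, by $(\widetilde A_{ij})_{i,j\le\nu}$, and by
$(\sqrt\tau x_i+z_i)_{i\le\nu}$, where the $z_i$ are independent standard
Gaussian vectors. This field contains everything that the procedures are
given. Let $\mathsf C_\nu$ be the conditional covariance of
$(x_1,\dots,x_\nu)\in\R^{\nu r}$ given $\cF_\nu$. Put
$\mu_i=\E[x_i\mid\cF_\nu]$ and $\mu_i^-=\E[x_i\mid\cF_{\nu-1}]$.

The Gaussian channel satisfies
$\partial_\tau\E\tr\mathsf C_\nu=-\E\|\mathsf C_\nu\|_F^2$ \cite{PP,EM}. Hence
$\int_0^{\tau_0}\E\|\mathsf C_\nu\|_F^2\,d\tau\le C\nu$. For fixed $\tau$,
$\mu_1$ is an $L^2$-bounded martingale in $\nu$. By averaging, we can fix
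$\tau\le\tau_0$ and $\nu\in(n,n+\sqrt n]$ such that
\begin{equation}\label{eq:pin}
 \E\|\mathsf C_\nu\|_F^2+\E\|\mathsf C_{\nu-1}\|_F^2\le Cn/\tau_0\le Cn^{3/2},
 \qquad \E\|\mu_1-\mu_1^-\|^2\le Cn^{-1/2}.
\end{equation}

\subsection{The posterior overlap}

\begin{lemma}[Cavity formula]\label{lem:cavity}
Let $\Xi_i=n^{-1}\sum_{j\le\nu,\,j\ne i}F_{ij}J\mu_j\mu_j^\T J$. Uniformly in
$i\le\nu$,
\[
 \E\big\|\Cov(x_i\mid\cF_\nu)-a_i(I+a_i\Xi_ia_i)^{-1}a_i\big\|\to0 .
\]
\end{lemma}

\begin{proof}
By exchangeability take $i=\nu$. By \eqref{eq:pin} we may replace $\Xi_\nu$ by
the matrix $\Xi$ built from the $\mu_j^-$. Let $\mathcal Y$ denote the
observations that involve the index $\nu$. Let $\Prob_0$ be the law under
which they are pure noise. Let $\zeta_j$ be the location score of
$W(\xi_\nu,\xi_j)$ evaluated at $\widetilde A_{\nu j}$. Under $\Prob_0$ and
given $\xi$, the $\zeta_j$ are independent of each other, of the signal and of
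$\cF_{\nu-1}$. They are centered with variances $F_{\nu j}$. Define
\[
 \ell(u)=\exp\Big(\sum_{j<\nu}u_j\zeta_j-\frac12\sum_{j<\nu}u_j^2F_{\nu j}\Big),
 \qquad b_j=\frac{x_\nu^\T J\mu_j^-}{\sqrt n},\qquad
 c_j=\frac{x_\nu^\T J(x_j-\mu_j^-)}{\sqrt n}.
\]

\emph{The full likelihood.} Let $L$ be the density with respect to $\Prob_0$
of the absolutely continuous part of the true law $\Prob$, on the space of all
variables. Given $(\xi_\nu,x_\nu)$, the triples
$(\xi_j,x_j,\widetilde A_{\nu j})$ are an i.i.d.\ sample from a regression
model with parameter $x_\nu/\sqrt n$. A location family with finite Fisher
information $I$ is differentiable in quadratic mean, and its density $q$
satisfies $\|\sqrt{q(\cdot-u)}-\sqrt q\|_2^2\le Iu^2/4$. By dominated
convergence, the regression model is differentiable in quadratic mean as well.
The diagonal entry and the side observation contribute a factor
$1+o_{\Prob_0}(1)$ to $L$. Local asymptotic normality \cite[Theorem 7.2]{vdV}
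gives
\[
 L=\ell(b+c)(1+o_{\Prob_0}(1)).
\]
It also shows that $\Prob$ is contiguous to $\Prob_0$. So $L$ is uniformly
integrable and the singular part of $\Prob$ has vanishing mass.

Let $c'$ be built like $c$ from a copy of $(x_j)_{j<\nu}$ that is
conditionally independent given $\cF_{\nu-1}$. Given $\cF_{\nu-1}$ and
$x_\nu$, the sums $\sum b_jc_jF_{\nu j}$ and $\sum c_jc_j'F_{\nu j}$ have
second moments at most
\[
 C\|x_\nu\|^4n^{-2}\Big(\|\mathsf C_{\nu-1}\|\sum_j\|\mu_j^-\|^2
 +\|\mathsf C_{\nu-1}\|_F^2\Big).
\]
By \eqref{eq:pin}, both sums tend to zero in probability. In particular,
$L=\ell(b)\ell(c)(1+o_{\Prob_0}(1))$.

\emph{Integrating out the other rows.} Let $\mathcal A$ be generated by
$\cF_{\nu-1}$, $\mathcal Y$ and $x_\nu$. For fixed $R\ge1$,
\begin{equation}\label{eq:replica}
 \E_0\big(\E_0[\ell(c)\wedge R\mid\mathcal A]-1\big)^2
 =\E_0\,(\ell(c)\wedge R-1)(\ell(c')\wedge R-1).
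\end{equation}
The variables $\sqrt nc_j$ have bounded fourth moments. The law of
$(\xi_\nu,\xi_j,\zeta_j)$ does not depend on $n$, and
$\E_0[\zeta_j^2\mid\xi]\le C$. Hence the variables $nc_j^2\zeta_j^2$ are
uniformly integrable, and Lindeberg's condition holds in probability given
$(\xi,c,c')$.

Conditionally, $\sum c_j\zeta_j$ and $\sum c_j'\zeta_j$ are therefore
asymptotically independent centered Gaussian variables with tight variances. A
standard Gaussian $z$ has $\E e^{sz-s^2/2}=1$ for every $s$. So
\eqref{eq:replica} tends to zero as $n\to\infty$ and then $R\to\infty$. The
variable $\log\ell(b)$ is $\mathcal A$-measurable and tight, and $L$ is
uniformly integrable. It follows that
\begin{equation}\label{eq:marginal}
 \E_0[L\mid\mathcal A]=\ell(b)+o_{\Prob_0}(1).
\end{equation}

\emph{The posterior.} We have
$\ell(b)=\exp(x_\nu^\T\theta-\frac12x_\nu^\T\Xi x_\nu)$, where
$\theta=n^{-1/2}\sum_j\zeta_jJ\mu_j^-$. Both $\theta$ and $\Xi$ are
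$\cF_\nu$-measurable and tight. The left side of \eqref{eq:marginal} is
uniformly integrable, and $\ell(b)\le e^{\|\theta\|\|x_\nu\|}$. So
\eqref{eq:marginal} also holds in $L^1$ of the prior $N(0,a_\nu^2)$ of
$x_\nu$, in $\Prob_0$-probability. The integral of $\ell(b)$ against this
prior is at least $\det(I+a_\nu\Xi a_\nu)^{-1/2}$.

By Bayes' formula and contiguity, the posterior of $x_\nu$ is within
$o_{\Prob}(1)$ in total variation of a Gaussian law with covariance
$a_\nu(I+a_\nu\Xi a_\nu)^{-1}a_\nu$. The fourth moments of both laws are
tight, so their covariances differ by $o_{\Prob}(1)$. This difference is
bounded in $L^2$, and hence tends to zero in $L^1$.
\end{proof}

\begin{lemma}\label{lem:overlap}
Let $\mathsf M=\E[X\mid\cF_\nu]$, where $X=(x_1,\dots,x_n)^\T$. Then
$\mathsf M^\T\mathsf M/n\preceq Q+o_{\Prob}(1)$.
\end{lemma}

\begin{proof}
Write $\approx$ for equality up to an error that tends to zero in $L^1$,
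uniformly in the index. Put $\widehat\Phi_i=(I+a_i\Xi_ia_i)^{-1}$. We have
$\mu_j\mu_j^\T=\E[x_jx_j^\T\mid\cF_\nu]-\Cov(x_j\mid\cF_\nu)$. For bounded
weights $u_j$ that depend only on $\xi$, the law of large numbers and
Lemma~\ref{lem:cavity} give
\begin{equation}\label{eq:lln}
 \frac1n\sum_ju_j\mu_j\mu_j^\T
 \approx\frac1n\sum_ju_j\,a_j(I-\widehat\Phi_j)a_j .
\end{equation}
Taking $u_j=F_{ij}$ shows that
$\widehat\Phi\approx\mathcal T_n\widehat\Phi$, where
\[
 (\mathcal T_ng)_i=\Big(I+a_iJ\,\frac1n\sum_{j\ne i}F_{ij}a_j(I-g_j)a_j\,Ja_i\Big)^{-1}.
\]
On arrays with $0\preceq g\preceq I$, the map $\mathcal T_n$ is monotone. It
is also Lipschitz for the norm $n^{-1}\sum_j\|g_j\|$. So for fixed $k$,
\[
 \widehat\Phi\approx\mathcal T_n^k\widehat\Phi\succeq\mathcal T_n^k0 .
\]
By the law of large numbers and induction,
$(\mathcal T_n^k0)_i\approx g_k(\xi_i)$, where $g_k\uparrow\Phi$ are the
iterates of Section~\ref{sec:dyson}. Apply \eqref{eq:lln} with
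$u_j=\mathbf 1_{j\le n}$ and let $k\to\infty$.
\end{proof}

\subsection{Completion of the proof}

For an $\cF_\nu$-measurable projector $P_n$ of rank at most $d_n$,
Cauchy--Schwarz and \eqref{eq:pin} give
\[
 \E\|P_n(X-\mathsf M)\|_F^2\le\sqrt{rd_n}\,\E\|\mathsf C_\nu\|_F
 \le Cn(d_n/n)^{1/4}=o(n).
\]
By Lemma~\ref{lem:overlap}, $U^\T P_nU\preceq\cQ+o_{\Prob}(1)$ in the random
instance.

Next, put $\Lambda_f=|\Lambda|^{-1}f(\Lambda)$ and $\Theta=X\Lambda_fX^\T/n$.
Then $\|f(\bar A)-\Theta\|_F\to0$ whenever $X^\T X/n\to|\Lambda|$. We also
have $\E\|\Theta\|_F^2\to\tr f(\Lambda)^2$ and
\[
 \big\|\E[\Theta\mid\cF_\nu]-\mathsf M\Lambda_f\mathsf M^\T/n\big\|_F
 \le C\|\mathsf C_\nu\|_F/n .
\]
Lemma~\ref{lem:overlap}, \eqref{eq:mono} and uniform integrability show that
every $\cF_\nu$-measurable $T_n$ satisfies
\begin{equation}\label{eq:bayes}
 \E\|T_n-\Theta\|_F^2\ge\E\|\Theta\|_F^2-\E\|\E[\Theta\mid\cF_\nu]\|_F^2
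 \ge\mathfrak R_f-o(1).
\end{equation}

It remains to pass to deterministic instances. Order the first $n$ indices by
the value of $\xi_i$. The sampled step kernels of $W_{h_l}$ and the sampled
step function of $w$ converge in $L^2$ in probability, as one sees by
approximating them with continuous functions. The law of large numbers then
gives Definition~\ref{def:limit}(b) and the eighth-moment bound. Under that
bound, (b) needs to be checked only on a countable dense family of sets. So
there are events of probability $1-o(1)$, determined by $(\xi,X)$, such that
every sequence of realizations chosen from them belongs to $\mathcal C$.

For (i), choose in each event a realization at which the conditional failure
probability is at most twice its mean. For (ii), first project $T_n$ onto a
fixed Frobenius ball that contains all the targets on these events. This does
not increase its loss there, and the complements of the events now contribute
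$o(1)$ to \eqref{eq:bayes}. Choose a realization with conditional risk at
least $\mathfrak R_f-o(1)$.

Finally, suppose that the $W(s,t)$ are Gaussian scale mixtures. Draw
$\sigma_{ij}$ independently from the mixing law of $W(\xi_i,\xi_j)$, and then
draw $E_{ij}\sim N(0,\sigma_{ij}^2)$. The joint law of the signal and the
disclosed data is unchanged. The matrix $(\E[h_l(E_{ij})\mid\sigma_{ij}])$
differs from $(W_{h_l}(\xi_i,\xi_j))$ by $O_{\Prob}(\sqrt n)$ in operator
norm. The same selection therefore applies, with $(\sigma_{ij})$ included in
the realization. \qed

\appendix
\section{Proofs of Corollaries~\ref{cor:threshold} and \ref{cor:topk}}\label{app:coro}

\subsection{Proof of Corollary~\ref{cor:threshold}}

The constant $I$ solves \eqref{eq:MDE}, and $\cL_I=\cS$. By
Lemma~\ref{lem:dyson}(ii), $p=0$ if and only if $\|\cS\|\le1$. If $Q=0$, then
$apa=0$, so $\cS[p]=0$ and $p=0$. This proves the first claim.

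By the Cram\'er--Rao inequality, $F\ge\sigma_{\max}^{-2}$. Put
\[
 Q_0=\diag\big(|\lambda_j|(1-\sigma_{\max}^2/\lambda_j^2)_+\big),\qquad
 \Xi=Q_0/\sigma_{\max}^2,\qquad g=(I+a\Xi a)^{-1}.
\]
The matrix $aga$ is the minimum, in the semidefinite order, of
$(I-L\Xi^{1/2})w(I-L\Xi^{1/2})^\T+LL^\T$ over all matrices $L$. It is
therefore concave in $w$. Since $\int w=|\Lambda|$, Jensen's inequality gives
\[
 \int a(I-g)a\succeq|\Lambda|-(|\Lambda|^{-1}+\Xi)^{-1}=Q_0 .
\]
Hence $\cS[I-g]\succeq a\Xi a=g^{-1}-I$. Lemma~\ref{lem:dyson}(i) yields
$\Phi\preceq g$, and so $Q\succeq Q_0$. \qed

\subsection{Proof of Corollary~\ref{cor:topk}}

Let the columns of $\mathsf V$ be an orthonormal basis of the range of
$\widehat P$, and put $\mathsf N=\mathsf V^\T U$. By Theorem~\ref{thm:upper},
$\mathsf N^\T\mathsf N\succeq c$ with probability tending to one. By
Proposition~\ref{prop:compress}, for $j=1,2$,
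\[
 B_j:=\mathsf V^\T A^{(1)}\cdots A^{(j)}\mathsf V
 =\mathsf N\Lambda_n^j\mathsf N^\T+O_{\Prob}(\eps_n),\qquad
 \eps_n=n^{-1/2+o(1)}\|X\|_{2,\infty}^2=o(\delta_k/\sqrt n).
\]
Let $\mathsf O$ hold the $r$ eigenvectors of $B_1$ with the largest
eigenvalues in modulus. By the Davis--Kahan theorem,
$\mathsf O\mathsf O^\T\mathsf N=\mathsf N+o_{\Prob}(1)$. So
$\mathsf N_0=\mathsf O^\T\mathsf N$ has a bounded inverse, and
\[
 \mathsf T:=(\mathsf O^\T B_2\mathsf O)(\mathsf O^\T B_1\mathsf O)^{-1}
 =\mathsf N_0\Lambda_n\mathsf N_0^{-1}+O_{\Prob}(\eps_n).
\]

Let $\widehat\Pi$ be the Riesz projector of $\mathsf T$ for its $k$
eigenvalues of largest real part, and let $\Pi_n=U^\T P_kU$. Take discs of
radius $\delta_k/(4\sqrt n)$ around the top $k$ eigenvalues of $\Lambda_n$,
and integrate the resolvent identity along the boundary of their union. This
gives $\widehat\Pi=\mathsf N_0\Pi_n\mathsf N_0^{-1}+o_{\Prob}(1)$. Therefore
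\[
 \mathsf V\mathsf O\,\widehat\Pi\,\mathsf T^{-1}
 (\mathsf O^\T B_1\mathsf O)\,\mathsf O^\T\mathsf V^\T
 =\widehat PP_k\widehat P+o_{\Prob}(1)
\]
in Frobenius norm. Let $\widehat P_k$ be the projection of the left side onto
the Frobenius ball of radius $\sqrt k$, or $0$ if it is undefined.

The first bound follows as in Step 6 of Section~\ref{sec:upper}. The second
follows from Corollary~\ref{cor:threshold}. If $\delta_k\asymp\sqrt n$, then
$P_k=f(\bar A)$ for a fixed continuous $f$ and all large $n$, and
Theorem~\ref{thm:lower} gives optimality. \qed

\end{document}
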